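\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\mC}{\mathcal C}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\mX}{\mathcal X}
\newcommand{\UK}{\mathcal U_K}
\newcommand{\cUK}{\overline{\mathcal U_K}}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\Cloc}{\mathcal C_{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Existence of trajectory statistical solutions]
{A short proof of the existence of trajectory statistical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bronzi, Mondaini and Rosa proved that every tight probability measure on a
Hausdorff phase space is the initial distribution of a trajectory statistical
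solution, provided the set of trajectories satisfies hypotheses modeled on the
three-dimensional Navier-Stokes equations. A short proof of this theorem is
given, in its full generality and with no approximation by discrete measures.
The main observation is that the trajectories issuing from a compact set form a
compact set whenever the initial energy is continuous on that set. By Lusin's
theorem, countably many such sets carry the initial measure, and over each of
them the measure is lifted by the Hahn-Banach and Riesz theorems. Several of the
original hypotheses turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Statistical solutions describe how a probability distribution of initial data
evolves under an equation whose solutions are not known to be unique. For the
Navier-Stokes equations, they were introduced by Foias \cite{Foias72}, as
families of measures on the phase space, and by Vishik and Fursikov (see
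\cite{VF88}), as single measures on a space of trajectories. Foias, Rosa and
Temam \cite{FRT} later constructed measures of the second kind carried by the
Leray-Hopf weak solutions.

Bronzi, Mondaini and Rosa \cite{BMR14} turned that construction into an abstract
existence theorem, stated below as Theorem \ref{existence}. The phase space is
any Hausdorff space $X$, the equation is replaced by a set $\mU$ of continuous
paths in $X$, and the energy is replaced by a function $V$. The difficulty is
that the set $\UK$ of paths in $\mU$ starting in a compact set $K$ is only
relatively compact, so that a limit of measures on $\UK$ may charge paths
outside $\mU$. In \cite{BMR14}, the initial measure is approximated by discrete
measures whose mean energy does not exceed its own. These are lifted to $\UK$,
and a limit is extracted and identified by means of Tops{\o}e's theory
\cite{Topsoe}. Finally, $\UK$ is shown to be a Borel set, and a chain of
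integral inequalities shows that it carries the limit.

The simplest earlier argument that we know for general Hausdorff spaces is in
the sequel \cite{BMR16}, by the same authors. It concerns a different set of
hypotheses: there is no function $V$, and $\UK$ is \emph{assumed} to be compact
for a sufficiently rich family of sets $K$. The measure is again obtained from a
Krein-Milman approximation and Tops{\o}e's compactness theorem. There are also
constructions by measurable selection, going back to Arsen'ev and to
Ladyzhenskaya and Vershik (see the accounts in \cite{BMR16,GWW}). The usual
selection theorems, however, need metrizability or Souslin assumptions which are
not available here.

The proof given below rests on one observation: the original hypotheses already
force $\UK$ to be compact whenever the initial energy is continuous on $K$
(Lemma \ref{compact}). Lusin's theorem provides enough sets $K$ of this kind.
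Over each of them, evaluation at the initial time is a continuous surjection
between compact spaces, and a measure can be lifted through such a map by a
single application of the Hahn-Banach theorem. Since the lift is built on $\UK$
itself, there is no escape of mass to rule out. We thus dispense with the
constrained discrete approximation, the measurability lemma for $\UK$ and the
integral inequalities of \cite{BMR14}. We also dispense with the nets of
measures and the topology on spaces of measures used in both \cite{BMR14} and
\cite{BMR16}.

The idea of working only with those $K$ for which $\UK$ is compact is due to
\cite{BMR16}, and the splitting of the initial measure into countably many
pieces is as in \cite{BMR14}. Lusin's theorem and the lifting lemma are
classical. The contribution of this note is Lemma \ref{compact}, which we have
not found in the literature, and its combination with these tools.

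Section \ref{sectools} contains the two classical lemmas, with proofs, so that
the only substantial results taken for granted are the Hahn-Banach and Riesz
theorems. Section \ref{secabstract} contains the existence theorem. Section
\ref{secbenard} explains what the argument amounts to for the B\'enard problem.

\section{Basic Tools}\label{sectools}

\subsection{The space of paths}

Let $X$ be a Hausdorff space and let $I\subset\R$ be an interval containing its
left end point $t_0$. We write $\mX=\Cloc(I,X)$ for the set of continuous maps
$I\to X$ with the compact-open topology, which is generated by the sets
\[
S(J,U)=\{u\in\mX \mid u(J)\subset U\},
\]
for nonempty compact intervals $J\subset I$ and open sets $U\subset X$. The
evaluations $\Pi_t u=u(t)$ are continuous and separate points, so $\mX$ is
Hausdorff.

\subsection{Tight measures}

All measures are finite, nonnegative Borel measures on Hausdorff spaces. A
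measure $\mu$ is \emph{carried} by a Borel set if the complement of that set is
null. It is \emph{tight} if, for each Borel set $A$ and each $\varepsilon>0$,
some compact $K\subset A$ satisfies $\mu(A\setminus K)<\varepsilon$. The image
of $\mu$ under a continuous map $F$ is the measure $F\mu(A)=\mu(F^{-1}A)$.

Tightness is clearly inherited by a restriction $\mu(\,\cdot\,\cap D)$ to a
Borel set $D$. It is inherited by $F\mu$: approximate $F^{-1}A$ by a compact
subset $C$, and use $F(C)\subset A$. It is also inherited by a countable sum of
tight measures of finite total mass: discard a tail of small mass, approximate
$A$ for each of the finitely many remaining terms, and take the union of the
compact sets obtained.

We use the following two theorems, in which $\mC(Y)$ denotes the space of
continuous real functions on $Y$.

\smallskip\noindent
\emph{Hahn-Banach} \cite[Theorem 3.2]{RudinFA}. If $p$ is a sublinear functional
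on a real vector space, then a linear functional $\Lambda\le p$ on a subspace
extends to a linear functional $\Lambda\le p$ on the whole space.

\smallskip\noindent
\emph{Riesz} \cite[Theorem 2.14]{RudinRCA}. If $Y$ is a compact Hausdorff space,
then each positive linear functional on $\mC(Y)$ is the integral with respect to
exactly one tight measure on $Y$.

\subsection{Two classical lemmas}

The first lemma is Lusin's theorem. The proof is a variant of a well-known one
(cf.\ \cite{Feldman,LT}).

\begin{lem}\label{lusin}
Let $\mu$ be a tight measure on $X$ and let $f:X\to\R$ be a Borel function. Then
there are compact sets $K_n\subset X$, $n\geq 1$, such that each $f|_{K_n}$ is
continuous and $\mu(X\setminus K_n)\to0$.
\end{lem}

\begin{proof}
Enumerate the rational numbers as $q_1,q_2,\dots$. Choose compact sets
$A_j\subset\{f\le q_j\}$ and $B_j\subset\{f>q_j\}$ with
$\mu(X\setminus(A_j\cup B_j))<2^{-j}$. The set
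$K_n=\bigcap_{j\ge n}(A_j\cup B_j)$ is compact, and
$\mu(X\setminus K_n)\le2^{1-n}$. For $i,j\ge n$, the set
\[
K_n\cap\{q_i<f\le q_j\}=K_n\setminus(A_i\cup B_j)
\]
is open in $K_n$. As $\{q_j\}_{j\ge n}$ is dense in $\R$, it follows that
$f|_{K_n}$ is continuous.
\end{proof}

The second lemma lifts a measure through a continuous map. Both the statement
and the proof are standard; see \cite[Section 9.1]{Bogachev} and
\cite[Section 418]{Fremlin} for more general results.

\begin{lem}\label{lift}
Let $F:Y\to X$ be a continuous map between Hausdorff spaces, let $C\subset Y$ be
compact, and let $\mu$ be a tight measure on $X$ carried by $F(C)$. Then
$\mu=F\rho$ for some tight measure $\rho$ on $Y$ carried by $C$.
\end{lem}

\begin{proof}
If $C$ is empty, take $\rho=0$. Otherwise, since tight measures carried by a
compact set are the same as tight measures on that subspace, we may assume that
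$Y=C$ and $X=F(C)$. As $F$ is onto, the formula
\[
\Lambda(\varphi\circ F)=\int_X\varphi\rd\mu,\qquad\varphi\in\mC(X),
\]
defines a linear functional on a subspace of $\mC(Y)$, bounded above by the
sublinear functional $p(g)=\mu(X)\max_Y g$. Extend $\Lambda$ to $\mC(Y)$ so that
$\Lambda\le p$. If $g\le0$, then $\Lambda(g)\le p(g)\le0$. Hence $\Lambda$ is
positive, and is represented by a tight measure $\rho$ on $Y$. The tight
measures $F\rho$ and $\mu$ give the same integral to every $\varphi\in\mC(X)$,
so they are equal by the uniqueness in the Riesz theorem.
\end{proof}

\section{Abstract Results}\label{secabstract}

\subsection{Trajectory statistical solutions}

The following notion is that of \cite[Definition 3.1]{BMR14}. In applications,
$\mU$ is the set of solutions of an evolution equation.

\begin{defs}
Let $\mU\subset\mX$. A \emph{$\mU$-trajectory statistical solution} is a tight
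Borel probability measure on $\mX$ carried by some Borel set of $\mX$ contained
in $\mU$.
\end{defs}

The initial value problem asks for such a measure $\rho$ with prescribed
$\Pi_{t_0}\rho$.

\subsection{Hypotheses on the trajectories}

For $K\subset X$, we write
\[
\UK=\Pi_{t_0}^{-1}K\cap\mU,
\]
and we denote by $\cUK$ the closure of this set in $\mX$. We list all the
conditions of \cite[Definition 3.2]{BMR14}, with their original labels, although
some of them will not be used.

\begin{defs}\label{hyp}
A set $\mU\subset\mX$ satisfies hypothesis {\rm(H)} when:
\begin{itemize}
\item[(H1)] $\Pi_{t_0}\mU=X$;
\item[(H2)] $\cUK$ is compact whenever $K\subset X$ is compact;
\item[(H3)] some function $V:I\times\mX\to\R$ has the properties
\begin{itemize}
\item[(i)] $t\mapsto V(t,u)$ is lower semi-continuous for each $u\in\mX$,
\item[(ii)] $u\mapsto V(t_0,u)$ is lower semi-continuous on $\mX$,
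\item[(iii)] $V(t_0,u)$ depends only on $u(t_0)$,
\end{itemize}
and, for each compact $K\subset X$, the properties
\begin{itemize}
\item[(iv)] the restriction of $V(t,\cdot)$ to $\cUK$ is lower semi-continuous
for each $t\in I$,
\item[(v)] the restriction of $V(t_0,\cdot)$ to $\UK$ is bounded,
\item[(vi)] for $u\in\cUK$, each of the two inequalities
\[
\liminf_{t\to t_0^+}V(t,u)\le V(t_0,u),\qquad
\limsup_{t\to t_0^+}V(t,u)\le V(t_0,u)
\]
is equivalent to $u\in\UK$,
\item[(vii)] $\liminf_{t\to t_0^+}\omega_K(t)\le0$, where
\[
\omega_K(t)=\sup_{u\in\UK}\bigl(V(t,u)-V(t_0,u)\bigr).
\]
\end{itemize}
\end{itemize}
\end{defs}

The limits above presuppose that $I\neq\{t_0\}$. (If $I=\{t_0\}$, then
$\Pi_{t_0}$ is a homeomorphism, (H1) gives $\mU=\mX$, and the initial value
problem is trivial.)

\subsection{Existence of trajectory statistical solutions}

Assume that $\mU$ satisfies (H). Let $c(x)\in\mX$ be the constant path at
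$x\in X$, and define the \emph{initial energy} by $V_0(x)=V(t_0,c(x))$. The map
$c$ is continuous, because $c^{-1}S(J,U)=U$. Thus, as in \cite{BMR14}, the
function $V_0$ is lower semi-continuous by (ii), and in particular Borel. By
(iii),
\begin{equation}\label{V0}
V(t_0,\cdot)=V_0\circ\Pi_{t_0}.
\end{equation}

The next lemma is the main step. It involves no measure.

\begin{lem}\label{compact}
If $K\subset X$ is compact and $V_0|_K$ is continuous, then $\UK$ is compact.
\end{lem}

\begin{proof}
The set $\Pi_{t_0}^{-1}K$ is closed, so it contains $\cUK$. By \eqref{V0}, the
restriction of $V(t_0,\cdot)$ to $\cUK$ is therefore continuous. Together with
(iv), this shows that $V(t,\cdot)-V(t_0,\cdot)$ is lower semi-continuous on
$\cUK$, for each $t\in I$. Hence the set
\[
\{u\in\cUK\mid V(t,u)-V(t_0,u)\le\omega_K(t)\}
\]
is closed. Since it contains $\UK$, it is all of $\cUK$. By (vii), every
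$u\in\cUK$ then satisfies
\[
\liminf_{t\to t_0^+}V(t,u)\le V(t_0,u)+\liminf_{t\to t_0^+}\omega_K(t)
\le V(t_0,u),
\]
and so belongs to $\UK$ by (vi). Thus $\UK=\cUK$, which is compact by (H2).
\end{proof}

We can now prove \cite[Theorem 3.1]{BMR14}. We cut the initial measure along
compact sets on which $V_0$ is continuous, lift each piece, and add the lifts.

\begin{thm}\label{existence}
Let $X$ be a Hausdorff space, let $I\subset\R$ be an interval containing its
left end point $t_0$, and let $\mU\subset\Cloc(I,X)$ satisfy {\rm(H)}. Then
every tight Borel probability measure $\mu_0$ on $X$ equals $\Pi_{t_0}\rho$ for
some $\mU$-trajectory statistical solution $\rho$.
\end{thm}

\begin{proof}
Let $K_n$ be the compact sets given by Lemma \ref{lusin} for $\mu_0$ and $V_0$.
The sets $D_n=K_n\setminus\bigcup_{j<n}K_j$ are disjoint and their union carries
$\mu_0$. Hence $\mu_0=\sum_{n\ge1}\mu_n$, where
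$\mu_n=\mu_0(\,\cdot\,\cap D_n)$ is tight and carried by $K_n$.

The set $\mU_{K_n}$ is compact by Lemma \ref{compact}, and $\Pi_{t_0}$ maps it
onto $K_n$ by (H1). Lemma \ref{lift} gives a tight measure $\rho_n$ on $\mX$,
carried by $\mU_{K_n}$, with $\Pi_{t_0}\rho_n=\mu_n$.

Set $\rho=\sum_{n\ge1}\rho_n$. Then $\Pi_{t_0}\rho=\mu_0$. In particular $\rho$
has total mass one, and so it is tight, being a countable sum of tight measures.
It is carried by $\mV=\bigcup_n\mU_{K_n}\subset\mU$, which is a countable union
of compact sets and hence a Borel set.
\end{proof}

\begin{rmk}
Conditions (i) and (v) were not used. Of (vi), we only used that the inequality
with the $\liminf$ implies $u\in\UK$, and (ii) served only to make $V_0$ a Borel
function. Moreover, the $\sigma$-compact set $\mV$ carries \emph{every}
$\mU$-trajectory statistical solution with initial measure $\mu_0$. Indeed, such
a solution is carried both by a Borel subset of $\mU$ and by
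$\Pi_{t_0}^{-1}(\bigcup_nK_n)$, and the intersection of these two sets lies in
$\mV$.
\end{rmk}

\begin{rmk}
The existence theorem of \cite{BMR16} assumes (H1) and a family $\mathfrak K$ of
compact subsets of $X$ with two properties: $\UK$ is compact for each
$K\in\mathfrak K$, and every tight probability measure on $X$ is inner regular
with respect to $\mathfrak K$. The proof above gives that theorem as well, on
choosing $K_n\in\mathfrak K$ with $\mu_0(X\setminus K_n)\to0$; only Lemma
\ref{lift} is then needed. We also see that (H) implies the hypotheses of
\cite{BMR16}, with $\mathfrak K$ the family of compact sets on which $V_0$ is
continuous. The first property is Lemma \ref{compact}. The second follows by
intersecting an arbitrary compact set with the sets $K_n$ of Lemma \ref{lusin}.
\end{rmk}

\begin{rmk}
The continuity assumption in Lemma \ref{compact} cannot be dropped. Take
$X=[0,\infty)$ and $I=[0,1]$, write $u_x(t)=x+t$, and let $\mU$ consist of the
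zero path and the paths $u_x$ with $x>0$. Put $V(t,u)=1$ if $u(t)>0$, and
$V(t,u)=0$ otherwise. Conditions (H1), (H2) and (i)--(v) are immediate, and $V$
is constant along each path in $\mU$. The only possible element of
$\cUK\setminus\UK$ is $u_0$, for which $V(t,u_0)=1>V(0,u_0)$ when $t>0$. So (vi)
and (vii) hold too. Yet $\mU_{[0,1]}$ is not compact, since $u_x\to u_0$ as
$x\to0^+$.
\end{rmk}

\section{The Case of the B\'enard Problem}\label{secbenard}

In the application of \cite[Section 4]{BMR14}, the space $X$ is the Hilbert
space $H$ of velocity-temperature pairs with its weak topology, $\mU$ is the set
of weak solutions of Leray-Hopf type, and
\[
V(t_0,z)=|z(t_0)|_H^2,\qquad
V(t,z)=\frac1{t-t_0}\int_{t_0}^t|z(s)|_H^2\rd s\quad(t>t_0).
\]
Hypothesis (H) is verified there, and we do not repeat the verification.

Here $V_0(x)=|x|_H^2$. The identity
$|x-y|_H^2=|x|_H^2-2(x,y)_H+|y|_H^2$ shows that $V_0|_K$ is weakly continuous
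exactly when the weak and norm topologies agree on $K$. The sets to which Lemma
\ref{compact} applies are therefore precisely the norm-compact subsets of $H$.
This is the family chosen in \cite{BMR16} for the Navier-Stokes equations. Thus
the compact sets on which $V_0$ is continuous play, in an arbitrary Hausdorff
space, the role that the strongly compact sets play for the equations of fluid
flow.

\end{document}
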